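\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Non-squeezing of weakly continuous flows]{Symplectic non-squeezing of weakly continuous flows, with applications to KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the non-squeezing theorem of Colliander, Keel, Staffilani, Takaoka and Tao from the periodic KdV flow to every $C^2$ symplectomorphism of Hilbert space which is bounded on bounded sets, has an inverse with the same property, and is weakly continuous in the observed coordinate. For symplectic embeddings with uniformly continuous derivative, we show that weak continuity is equivalent to the existence of finite dimensional symplectic approximations. This gives non-squeezing and an invariant capacity for non-integrable equations of KdV type on the circle and the line. Weak continuity cannot be replaced by smoothness: we squeeze a ball into an arbitrarily thin cylinder by a Hamiltonian diffeomorphism all of whose derivatives are bounded, answering a question of Abbondandolo.
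\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the non-squeezing property of the Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t+u_{xxx}=6uu_x
\end{equation}
for real-valued $u$ on $\T=\R/2\pi\mathbb{Z}$. We identify the feature of the flow which is responsible for this property, and prove the property for all flows sharing that feature. We first fix notation and recall what is known.

Let $\Hil=\ell^2(\mathbb{N};\C)$, with real inner product $\langle x,y\rangle=\re\sum\overline{x_k}y_k$ and symplectic form $\omega(x,y)=\langle ix,y\rangle$. A Hamiltonian $G$ generates the equation $\dot x=i\nabla G(x)$. Let $P_N$ be the projection onto the span $\C^N$ of the first $N$ basis vectors $e_1,\dots,e_N$. We write $B(x_*;R)$ for the closed ball, $B_R=B(0;R)$ and $B_R^N=B_R\cap\C^N$. A \emph{coordinate} is a complex linear functional $\ell$ of norm one. A map is \emph{weakly continuous} if it preserves weak limits of sequences.

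The phase space of \eqref{kdv} is the mean-zero Sobolev space $H_0^{-1/2}(\T)$. We identify it with $\Hil$ by setting $x_k=k^{-1/2}\widehat u(k)$ for $k\geq1$, and use the resulting norm. Then $\omega(u,v)$ is a constant multiple of $\int u\,\partial_x^{-1}v$. In the same way, $u\mapsto\xi^{-1/2}\widehat u(\xi)$ identifies $\dot H^{-1/2}(\R)$ with $L^2((0,\infty);\C)\cong\Hil$.

\subsection{Summary of the non-squeezing theory}

Gromov \cite{gromov} proved that no symplectic embedding takes $B_R^N$ into a cylinder $\{|\ell-z|\leq r\}$ in $\C^N$ with $r<R$. Equivalently, $\ell$ maps the embedded ball onto a set of area at least $\pi R^2$ (see the introduction of \cite{am}). Kuksin \cite{kuksin} extended this to compact perturbations of linear flows, and Bourgain \cite{bourgain} to the periodic cubic NLS. The main theorem of Colliander, Keel, Staffilani, Takaoka and Tao \cite{ckstt} is that the flow $S(t)$ of \eqref{kdv} satisfies
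\begin{equation}\label{old}
S(T)(B(u_*;R))\not\subseteq\{u:|k_0|^{-1/2}|\widehat u(k_0)-z|\leq r\}\qquad(r<R).
\end{equation}
Their proof builds a finite dimensional model of the flow and controls it with the Miura transform. Hong and Kwon \cite{hk} replaced that transform by normal forms. Killip, Visan and Zhang \cite{kvz} obtained non-squeezing in infinite volume, for NLS. Ntekoume \cite{ntekoume} used complete integrability to treat KdV on the line as well as the circle; her results include the area formulation and allow centres in $H^{-1}$. Hong \cite{hong} proved invariance of Kuksin's capacity for some non-compact flows. These arguments all use approximations designed for the equation at hand.

There are also abstract theorems. Abbondandolo and Majer \cite{am} assume that the image of the ball is convex, and Sukhov and Tumanov \cite{st} assume bounds in a Hilbert scale.\footnote{The introduction of \cite{hotel} reports a further abstract theorem, proved with pseudoholomorphic curves, which recovers several of the PDE results. We know it only from that description and cannot compare hypotheses.} Some hypothesis is needed: Abbondandolo \cite{hotel} has recently squeezed a ball by a smooth symplectomorphism of $\Hil$ which, like its inverse, is bounded on bounded sets. His map is not uniformly continuous on the ball. He asks whether non-squeezing holds when all derivatives are bounded on bounded sets, as they are for $S(t)$.

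\subsection{Non-squeezing and finite dimensional approximation}

Our first result answers this question in the negative.

\begin{theorem}\label{squeeze}
Let $0<r<R$. There is a smooth Hamiltonian on $[0,1]\times\Hil$, with bounded support and bounded derivatives of every order, whose time-one map $\Phi$ satisfies $\Phi(B_R)\subseteq\{|x_1|\leq r\}$. In particular, the derivatives of $\Phi$ and $\Phi^{-1}$ of every positive order are bounded on $\Hil$.
\end{theorem}

So estimates in the norm topology cannot explain \eqref{old}. Our main theorem is that weak continuity does, with no bounds on derivatives at all.

\begin{theorem}\label{main}
Let $\Phi$ be a $C^2$ symplectomorphism of $\Hil$ such that $\Phi$ and $\Phi^{-1}$ are bounded on bounded sets. Let $\ell$ be a coordinate, and suppose that the real function $\re\ell(\Phi(x))$ is weakly continuous. Then for all $x_*\in\Hil$, $z\in\C$ and $0<r<R$,
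$$\Phi(B(x_*;R))\not\subseteq\{y:|\ell(y)-z|\leq r\}.$$
\end{theorem}

The KdV flow is weakly continuous on $\Hil$, because it is continuous on $H^{-1}(\T)$ \cite{kt}. Thus \eqref{old} is a special case.

With a little uniformity we can say more, even for maps defined only on a ball.

\begin{definition}
Let $U$ be $\Hil$ or an open ball centred at the origin. An injective $C^1$ map $\Phi:U\to\Hil$ is a \emph{regular embedding} if each $d\Phi(x)$ is invertible and preserves $\omega$, and $d\Phi$ is uniformly continuous on every $B_R\subset U$. It is \emph{admissible} if it is also weakly continuous on every $B_R\subset U$.
\end{definition}

\begin{theorem}\label{approx}
A regular embedding $\Phi$ is admissible if and only if for every $B_R\subset U$ there are smooth symplectic embeddings $\Phi_N:B_R^N\to\C^N$ such that, for each $n$,
$$\lim_{N\to\infty}\ \sup_{x\in B_R}\|P_n\Phi(x)-P_n\Phi_N(P_Nx)\|=0.$$
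\end{theorem}

Approximations of the kind constructed for KdV in \cite{ckstt} therefore exist for every admissible map. They also yield a capacity. Let $e$ denote Hofer's displacement energy of compact subsets of $\C^n$ \cite{hofer}. For bounded $K\subset\Hil$ put
$$\capa(K):=\inf_n e(\overline{P_nK}),$$
and for unbounded $K$ take the supremum over bounded subsets. This quantity is monotone and homogeneous of degree two. It equals $\pi R^2$ on $B_R$ and on $\{|x_1|\leq R\}$.

\begin{corollary}\label{cor}
Let $\Phi$ be admissible and $B_R\subset U$. Then $\area\ell(\Phi(B_R))\geq\pi R^2$ for every coordinate $\ell$, and $\capa(\Phi(K))\geq\capa(K)$ for every $K\subseteq B_R$. If $\Phi$ is a bijection of $\Hil$ with admissible inverse, then $\Phi$ preserves $\capa$.
\end{corollary}

In particular, $\capa$ does not depend on the choice of orthonormal basis.

\subsection{Application to equations of KdV type}

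On the circle we consider
\begin{equation}\label{pert}
u_t+u_{xxx}=6uu_x+(Vu)_x+Au+f.
\end{equation}
Here $V(t,x)$ is real, smooth and of mean zero in $x$, and $f\in C(\R;H_0^{-1/2})$. The real linear operator $A$ is bounded on $L_0^2$ and on $H_0^{-1}$, and $\partial_x^{-1}A$ is symmetric on $L^2_0$. This class contains the forced KdV equation and, for $A=\gamma\partial_x^{-1}$, the Ostrovsky equation. The meaning of \eqref{pert} for rough data is given in Section \ref{kdv-sec}. On the line we consider the Benjamin equation
\begin{equation}\label{benj}
u_t+u_{xxx}+\nu\mathcal{H}u_{xx}=6uu_x,
\end{equation}
where $\nu\in\R$ and $\mathcal{H}$ is the Hilbert transform.

\begin{theorem}\label{kdv-thm}
Equations \eqref{pert} and \eqref{benj} have global flows on $H_0^{-1/2}(\T)$ and $\dot H^{-1/2}(\R)$ respectively. For every $T$, the time $T$ map $\Phi$ and its inverse are admissible. Consequently $\Phi$ preserves the capacity of every set, and
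$$\area\ell(\Phi(B(u_*;R)))\geq\pi R^2$$
for every centre $u_*$, radius $R$ and coordinate $\ell$.
\end{theorem}

Nothing is assumed to be small. For KdV itself the area bound is due to Ntekoume; we do not consider her rougher centres.

Sections \ref{minimax-sec} and \ref{main-sec} prove Theorem \ref{main}, without using Gromov's theorem. Sections \ref{approx-sec} and \ref{kdv-sec} prove Theorems \ref{approx} and \ref{kdv-thm}, with one a priori bound left to an appendix. Section \ref{squeeze-sec} proves Theorem \ref{squeeze} and can be read on its own.

\section{A finite dimensional minimax estimate}\label{minimax-sec}

The case $m=0$ of the next proposition is a form of Hofer's inequality $e(B_R^N)\geq\pi R^2$ \cite{hofer}. The additional blocks will give compactness as $N\to\infty$. The proof uses minimax values in the manner of Viterbo \cite{viterbo}, and their monotone dependence on parameters, an idea going back to Struwe \cite{struwe}.

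\begin{proposition}\label{minimax}
Let $\C^N=E_0\oplus\dots\oplus E_m$ be an orthogonal splitting into complex subspaces, and write $x=x_0+\dots+x_m$ accordingly. Let $G\in C^2(\C^N)$ have bounded gradient, and suppose that $|G(x)-G(y)|\leq a_j$ whenever $x-y\in E_j$. Then for any $w_0,\dots,w_m>0$ there is a solution of $\dot x=i\nabla G(x)$ with $|x_j(1)|=|x_j(0)|$ for all $j$ and
$$\pi\sum_jw_j|x_j(0)|^2\leq\sum_jw_ja_j.$$
\end{proposition}

\begin{proof}
Fix $0<\delta<1$ and $M\geq1$, and put $I=[-\pi+\delta,\pi-\delta]$. Let $W\subset L^2([0,1];\C^N)$ be spanned by the functions $e^{i\pi kt}v$ with $v\in\C^N$, $k$ odd and $|k|\leq M$. For $\theta\in I^{m+1}$ and $x\in W$ set
\begin{align*}
Q_\theta(x)&=\frac12\int_0^1\langle-i\dot x,x\rangle\,dt+\frac12\sum_j\theta_j\int_\delta^1|x_j|^2\,dt,\\
\A_\theta(x)&=Q_\theta(x)-\frac1\delta\int_0^\delta G(x)\,dt.
\end{align*}
The form $Q_\theta$ is positive definite on the modes $k>0$ and negative definite on the modes $k<0$. It is therefore a direct sum of nondegenerate forms, one for each $E_j$, whose signatures do not depend on $\theta$.

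For a continuous function $\A$ on $W$, let $c(\A)$ be the infimum of those $a$ for which the inclusion $\{\A<-L\}\subset\{\A<a\}$ is null-homotopic for all large $L$. We have $c(Q_\theta)=0$: for $a>0$ the set $\{Q_\theta<a\}$ is star-shaped, while for $a\leq0$ the inclusion is a homotopy equivalence between sets of the homotopy type of a sphere. Comparing sublevel sets shows that, for any homeomorphism $\psi$ of $W$,
\begin{equation}\label{compare}
\lambda\leq\A'\circ\psi-\A\leq\mu\quad\Longrightarrow\quad c(\A)+\lambda\leq c(\A')\leq c(\A)+\mu.
\end{equation}
Since $G$ is bounded, so is $c(\theta):=c(\A_\theta)$.

We claim that changing $\theta_j$ alone changes $c(\theta)$ by at most $a_j$. The Lipschitz function $G'(x)=\inf_{y\in E_j}G(x+y)$ is independent of $x_j$, and $0\leq G-G'\leq a_j$. With $G'$ in place of $G$, the functionals for two values of $\theta_j$ differ by a linear change of the variable $x_j$, by Sylvester's law, so they have the same value of $c$. The claim now follows from \eqref{compare}.

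Let
$$D(x)=\frac{d}{ds}\A_{\theta+sw}(x)=\frac12\sum_jw_j\int_\delta^1|x_j|^2\,dt.$$
Let $\mathcal C\subset W$ be the union of the critical sets of all the $\A_\theta$. It is compact, because $\|\nabla\A_\theta(x)\|\gtrsim\|x\|$ for large $x$. Suppose that $D>\lambda$ on $\mathcal C$. Choose a smooth $0\leq\chi\leq1$, compactly supported in $\{D>\lambda\}$ and equal to $1$ near $\mathcal C$. As long as $\theta+sw\in I^{m+1}$, the equation
$$\frac{dx}{ds}=(1-\chi)(\lambda-D)\frac{\nabla\A_{\theta+sw}}{\|\nabla\A_{\theta+sw}\|^2}$$
has a $C^1$ right-hand side of linear growth, so it generates homeomorphisms of $W$. Along its solutions the derivative of $\A_{\theta+sw}(x(s))$ is $\lambda+\chi(D-\lambda)$, which is bounded and at least $\lambda$. By \eqref{compare},
$$c(\theta+sw)\geq c(\theta)+\lambda s.$$
Now start with every $\theta_j$ at the left endpoint of $I$, and move with velocity $w$. Whenever some $\theta_j$ reaches the right endpoint, reset it to the left one. Up to time $s$ the $j$th entry is reset at most $sw_j/|I|$ times, and each reset lowers $c$ by at most $a_j$. As $c$ is bounded, $\lambda\leq\sum w_ja_j/|I|$. It follows that some $\A_\theta$ has a critical point $x$ with
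\begin{equation}\label{small}
D(x)\leq\frac{1}{2(\pi-\delta)}\sum_jw_ja_j.
\end{equation}

If $\Pi$ is the orthogonal projection onto $W$, this critical point satisfies
$$-i\dot x=\Pi\Big(\delta^{-1}1_{[0,\delta]}\nabla G(x)-1_{[\delta,1]}\sum_j\theta_jx_j\Big).$$
Hence $\pi\|x\|_{L^2}\leq\|\dot x\|_{L^2}\leq C_\delta+(\pi-\delta)\|x\|_{L^2}$, and $x$ is bounded in $H^1$ uniformly in $M$. Let $M\to\infty$ along a subsequence for which $\theta$ converges and $x$ converges uniformly. The limit satisfies \eqref{small}, the condition $x(1)=-x(0)$, and the last equation without $\Pi$. On $[\delta,1]$ each $x_j$ merely rotates, so $|x_j|=|x_j(0)|$ there. Thus $t\mapsto x(\delta t)$ has the required properties, with $(1-\delta)(\pi-\delta)$ in place of $\pi$. Finally let $\delta\to0$ along a subsequence for which $x(0)$ converges.
\end{proof}

\section{Proof of Theorem \ref{main}: weak continuity prevents squeezing}\label{main-sec}

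After translations and a unitary change of variables we may take $x_*=0$, $z=0$ and $\ell(y)=y_1$. Suppose that $|\ell\circ\Phi|\leq r$ on $B_R$. As in finite dimensions, we first turn squeezing into displacement.

Choose a smooth non-decreasing $h:\R\to\R$ with $h'$ compactly supported, $h'(p)>2\sqrt{r^2-p^2}$ for $|p|\leq r$, and $a_0:=\int h'<\pi R^2$. The Hamiltonian $h(\re y_1)$ has the flow $y\mapsto y+ith'(\re y_1)e_1$, which at time one moves $\{|y_1|\leq r\}$ off itself. Conjugating by $\Phi$ gives the flow $\varphi_t$ of the weakly continuous $C^2$ function $G=h(\re\ell\circ\Phi)$. Therefore, for some $L$,
\begin{equation}\label{displace}
\varphi_1(B_R)\cap B_R=\emptyset,\qquad\varphi_t(B_R)\subseteq B_{L-1}\quad(0\leq t\leq1).
\end{equation}

Put $a_j=4^{-j}(\pi R^2-a_0)$ for $j\geq1$. In the weak topology $B_{2L}$ is compact and metrizable, so $G$ is uniformly continuous there. We can thus choose $N_0<N_1<\cdots$ such that
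$$|G(x)-G(y)|\leq a_{j+1}\quad\text{if }x,y\in B_{2L}\text{ and }P_{N_j}x=P_{N_j}y.$$
Let $E_0=\C^{N_0}$ and $E_j=\C^{N_j}\ominus\C^{N_{j-1}}$, and from now on let $x_j$ denote the component of $x$ in $E_j$. Take a smooth $0\leq\chi\leq1$ equal to $1$ on $[0,L]$ and to $0$ on $[2L,\infty)$, and define on $\C^{N_m}$
$$\rho(x)=\sum_{j=0}^m\chi(\|P_{N_j}x\|)\,x_j,\qquad G_m=G\circ\rho.$$
The smooth map $\rho$ has bounded derivative, takes values in $B^{N_m}_{2L}$, and is the identity on $B_L^{N_m}$. Moreover $P_{N_j}\rho(x)$ depends only on $P_{N_j}x$. So $G_m$ satisfies the hypotheses of Proposition \ref{minimax}. Take $w_j=2^j$, so that $\sum w_ja_j\leq\pi R^2$. We obtain a trajectory $x^m$ of $G_m$ with both $x^m(0)$ and $x^m(1)$ in
$$K=\Big\{x\in\Hil:\sum_j2^j\|x_j\|^2\leq R^2\Big\}\subset B_R.$$

The set $K$ is compact in norm. Pass to a subsequence along which $x^m(0)$ converges to some $y_0\in B_R$, and let $y(t)=\varphi_t(y_0)$ and $X=i\nabla G$. While $\|x^m\|<L$ we have
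$$\frac{d}{dt}(x^m-y)=P_{N_m}\big(X(x^m)-X(y)\big)-(1-P_{N_m})X(y).$$
The curve $y([0,1])$ is compact. Hence the last term tends to zero uniformly, and $dX$ is bounded within some fixed distance of the curve. Gronwall's inequality and a continuity argument give $x^m\to y$ uniformly on $[0,1]$. Thus $\varphi_1(y_0)\in B_R$, contradicting \eqref{displace}. \qed

\section{Proof of Theorem \ref{approx}: finite dimensional approximation}\label{approx-sec}

If the approximations exist, then $P_n\Phi$ is a uniform limit of weakly continuous maps on $B_R$. Since $\Phi(B_R)$ is bounded, $\Phi$ is weakly continuous there. For the converse we need the following facts about the derivative.

\begin{lemma}\label{deriv}
Let $\Phi$ be admissible, and let $x_k\wto x$ in a ball $B_R\subset U$.
\begin{itemize}
\item[(a)] If $v_k\wto v$, then $d\Phi(x_k)v_k\wto d\Phi(x)v$.
\item[(b)] $d\Phi(x_k)\to d\Phi(x)$ and $d\Phi(x_k)^*\to d\Phi(x)^*$ in the strong operator topology.
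\item[(c)] The operator $d\Phi(x)-d\Phi(0)$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D_k=d\Phi(x_k)$ and $D=d\Phi(x)$. As $t\to0$, the quotient $(\Phi(x_k+tv_k)-\Phi(x_k))/t$ tends to $D_kv_k$ uniformly in $k$. This gives (a). By (a), $\langle(D_k^*-D^*)y,v_k\rangle\to0$ for each $y$ and each weakly convergent sequence $v_k$, also along subsequences. Hence $D_k^*\to D^*$ strongly. As $D_k$ is invertible and symplectic, $D_k^{-1}=-iD_k^*i\to D^{-1}$ strongly. The identity $D_k-D=D_k(D^{-1}-D_k^{-1})D$ completes the proof of (b).

For (c), let $v_k\wto0$. For fixed small $t$, part (b) shows that
$$\Phi(x+tv_k)-\Phi(tv_k)=\int_0^1d\Phi(sx+tv_k)x\,ds\to\Phi(x)-\Phi(0)$$
in norm. The difference of the two sides is $t(d\Phi(x)-d\Phi(0))v_k+o(t)$, uniformly in $k$. Letting $k\to\infty$ and then $t\to0$ gives $(d\Phi(x)-d\Phi(0))v_k\to0$.
\end{proof}

Fix $R<R_1<R_2<R_3$ with $B_{R_3}\subset U$. Implicit constants depend only on these radii and on $\sup_{B_{R_3}}\|d\Phi\|$. By a diagonal argument it suffices, given $n$ and a small $\eps$, to achieve an error $O(\eps)$ for all large $N$. In the first three steps we assume that $\Phi(0)=0$ and $d\Phi(0)=1$.

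\emph{Step 1: damping the high modes.} We conjugate $\Phi$ by a slowly varying multiplier. This is suggested by the conjugation used in \cite{ckstt}; the multiplier comes from a quasicentral approximate unit in the sense of Arveson \cite{arveson}.

Choose $0<\delta<1$ such that $\|d\Phi(x)-d\Phi(y)\|\leq\eps$ for $x,y\in B_{R_3}$ with $\|x-y\|\leq\delta R_3$, and an integer $m\geq1/(\eps\delta)$. By Lemma \ref{deriv}(b), the vectors $d\Phi(x)v$ and $d\Phi(x)^*v$, with $v$ fixed and $x\in B_{R_3}$, form a compact set. So there are $n=n_0<\dots<n_{m+1}$ such that every $D=d\Phi(x)$, $x\in B_{R_3}$, satisfies
\begin{equation}\label{band}
\|(1-P_{n_{j+1}})DP_{n_j}\|+\|P_{n_j}D(1-P_{n_{j+1}})\|\leq\eps\delta.
\end{equation}
With $\Pi_j=P_{n_j}-P_{n_{j-1}}$, it follows that for $1\leq j\leq m$
$$[P_{n_j},D]=\Pi_jD\Pi_{j+1}-\Pi_{j+1}D\Pi_j+O(\eps\delta).$$
By orthogonality, $\sum_j\Pi_jD\Pi_{j+1}$ and $\sum_j\Pi_{j+1}D\Pi_j$ have norm at most $\|D\|$. Hence $\Sigma=\frac1m\sum_{j=1}^mP_{n_j}$ satisfies $\|[\Sigma,D]\|\lesssim\eps\delta$. Define
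$$\Theta=\delta+(1-\delta)\Sigma,\qquad\Psi(x)=\Theta^{-1}\Phi(\Theta x).$$
Since $\delta\leq\Theta\leq1$, the map $\Psi$ is defined and injective on $B_{R_3}$, and
\begin{equation}\label{dpsi}
d\Psi(x)=d\Phi(\Theta x)+O(\eps).
\end{equation}
As $\Theta$ is the identity on $\C^{n_1}$, the case $j=0$ of \eqref{band} gives
\begin{equation}\label{low}
\|P_n\Psi(P_Nx)-P_n\Phi(x)\|\lesssim\eps\qquad(x\in B_{R_3},\ N\geq n_1).
\end{equation}

\emph{Step 2: reduction to $\C^N$.} By \eqref{dpsi} and the choice of $\delta$, we have $d\Psi(x)=d\Phi(y)+O(\eps)$ with $y=(1-\delta)\Sigma x\in B_{R_3}^{n_m}$. For such $y$ the operators $d\Phi(y)-1$ form a norm compact set of compact operators, by Lemma \ref{deriv}(c). So for all large $N$ the map $E=(1-P_N)(\Psi-\mathrm{id})$ has derivative $O(\eps)$ on $B_{R_3}$. Also $E(0)=0$. For $x\in B_{R_2}^N$ the contraction principle now solves $\zeta=-E(x+\zeta)$, with $\zeta(x)\in\ker P_N$ of size $O(\eps)$ in $C^1$. The map
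$$F(x)=\Psi(x+\zeta(x))$$
takes values in $\C^N$, and it is injective because $\Psi$ is. It differs from $\Psi$ by $O(\eps)$, and $F^*\omega=\omega+O(\eps)$ in operator norm by \eqref{dpsi}. In particular $F$ is a $C^1$ embedding. After mollifying we may assume that it is a smooth embedding of $B_{R_1}^N$ with the same bounds.

\emph{Step 3: Moser's correction} (compare \cite{muller}). Let $\beta=F^*\omega-\omega$. Then $\beta=d\alpha$, where $\alpha_x=\int_0^1s\,\beta_{sx}(x,\cdot)\,ds=O(\eps)$. The vector field defined by $(\omega+t\beta)(Y_t,\cdot)=-\alpha$ is $O(\eps)$, uniformly in $N$. Its time-one map $\varphi$ is therefore defined on $B_R^N$, moves points by $O(\eps)$, and satisfies $\varphi^*F^*\omega=\omega$. By \eqref{low}, $\Phi_N=F\circ\varphi$ is the required embedding.

\emph{Step 4: the affine part.} In general $\Phi=\Phi(0)+D\widetilde\Phi$, where $D=d\Phi(0)$ and $\widetilde\Phi$ is normalized as above. The vectors $D^*e_j$, $D^*(ie_j)$ with $j\leq n$ satisfy the canonical relations for $\omega$. Their projections to $\C^{n'}$ satisfy these relations up to $o(1)$ as $n'\to\infty$. Correct them by the symplectic Gram-Schmidt process and complete them to a symplectic basis. This gives a linear symplectic map $D'$ of $\C^{n'}$ with $\|P_nD-P_nD'P_{n'}\|\leq\eps$. Apply Steps 1--3 to $\widetilde\Phi$ with $n'$ in place of $n$, and take $\Phi_N=P_N\Phi(0)+(D'\oplus1)\widetilde\Phi_N$. \qed

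\begin{proof}[Proof of Corollary \ref{cor}]
For the area bound we may take $\ell(y)=y_1$. The set $\ell(\Phi(B_R))$ is compact. Each of its neighbourhoods contains $\ell(\Phi_N(B_R^N))$ for large $N$, and so has area at least $\pi R^2$ by Gromov's theorem. The bound follows.

Next let $K\subseteq B_R$, and let $K'$ be a compact neighbourhood of $\overline{P_n\Phi(K)}$ in $\C^n$. For large $N$, the compact set $\Phi_N(\overline{P_NK})$ lies in $K'\times\C^{N-n}$, so its displacement energy is at most $e(K')$. A symplectic embedding of a closed ball extends to a symplectomorphism of $\C^N$ (see \cite{schlenk}), and these preserve $e$. Hence $\capa(K)\leq e(\overline{P_NK})\leq e(K')$. A map displacing a compact set also displaces a neighbourhood of it, so $\capa(K)\leq e(\overline{P_n\Phi(K)})$ for all $n$. Applying this to $\Phi^{-1}$ as well gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{kdv-thm}: non-squeezing for equations of KdV type}\label{kdv-sec}

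By Corollary \ref{cor} and a translation, we need only prove global existence and admissibility. The arguments apply in both directions of time, and so also cover $\Phi^{-1}$.

\subsection{The circle}

We use two published facts about the KdV flow. First, $u_0\mapsto S(\cdot)u_0$ is a smooth map from $\Hil$ to $C([-T,T];\Hil)$, and it and each of its derivatives are bounded on bounded sets. This comes from the contraction argument and the global bound of \cite{kpv,gwp}; see \cite[Section 1.1]{ckstt}. Second, $S(t)$ extends continuously to $H_0^{-1}(\T)$ \cite{kt}. Since $\Hil$ embeds compactly in that space, $S(t)$ is weakly continuous.

The linearization about a smooth solution is $v_t=\partial_xLv$, where $L=-\partial_x^2+6u$ is symmetric. For two smooth solutions of it,
\begin{equation}\label{sympl}
\frac{d}{dt}\int v\,\partial_x^{-1}\tilde v=-\int(Lv)\tilde v+\int vL\tilde v=0.
\end{equation}
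By density $S(t)$ is symplectic. It is therefore admissible.

Turning to \eqref{pert}, the substitution $u\mapsto u+V/6$ removes the term $(Vu)_x$ and adds $(V_t+V_{xxx}-VV_x-AV)/6$ to $f$. So we may assume that $V=0$. For classical solutions, the chain rule shows that \eqref{pert} is equivalent to
\begin{equation}\label{ode}
u(t)=S(t)v(t),\qquad\dot v=Y(t,v):=dS(-t)(S(t)v)\,[AS(t)v+f(t)].
\end{equation}
For data in $\Hil$ we take \eqref{ode} as the definition of a solution.

The field $Y$ is continuous, and it is smooth in $v$ with all $v$-derivatives bounded on bounded sets. Thus \eqref{ode} is locally well-posed. In the appendix we show that
\begin{equation}\label{apriori}
\|u(t)\|\leq C(T,\|u(0)\|,A,f)\qquad(|t|\leq T)
\end{equation}
on the interval of existence. The flow is therefore global, with derivatives bounded on bounded sets. It is symplectic, because $Y(t,\cdot)$ is the pull-back under $S(t)$ of the Hamiltonian vector field $Au+f(t)$.

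It remains to check weak continuity. By Lemma \ref{deriv}(a), $Y(t,\cdot)$ is weakly continuous. Let $v_k$ be solutions with $v_k(0)\wto v_0$. They are uniformly bounded and uniformly Lipschitz in time, so any subsequence has a further subsequence converging weakly at every time. By dominated convergence the limit solves the integral form of \eqref{ode} with datum $v_0$. Uniqueness completes the proof.

\subsection{The line}

Let $p(\xi)=\xi^3-\nu\xi|\xi|$, and let $X^{s,b}$ have the norm $\|\langle\xi\rangle^s\langle\tau-p(\xi)\rangle^b\widehat u\|_{L^2}$. With $\eta$ a bump function equal to $1$ on $[-1,1]$, put
$$\mathcal B(u,v)=3\eta(t)\int_0^te^{i(t-t')p(D)}\eta(t'/\delta)\,\partial_x(uv)(t')\,dt'.$$
We use the following results of Li and Wu \cite[Propositions 3.1 and 3.2, Theorem 1.1 and its proof]{lw}, for $b>1/2$ close to $1/2$.
\begin{itemize}
\item The bilinear map $\mathcal B$ is bounded on $X^{s,b}$ for $s=-1/2$ and $s=-5/8$.
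\item For $u_0$ in a given ball of $H^{-1/2}$ and small $\delta$, the map $u\mapsto\eta e^{itp(D)}u_0+\mathcal B(u,u)$ is a contraction of a fixed closed ball in an equivalent norm on $X^{-1/2,b}$.
\item The solutions are global, with $H^{-1/2}$ norm bounded in terms of the time and of $\|u_0\|_{H^{-1/2}}$.
\end{itemize}
The fixed point depends smoothly on $u_0$, with bounded derivatives. By iteration it suffices to treat $|t|\leq\delta\leq1$.

To work in $\dot H^{-1/2}$ we must control the frequencies $|\xi|\leq1$. For these, $\Omega=p(\xi_1)+p(\xi-\xi_1)-p(\xi)$ satisfies $\langle\Omega\rangle\gtrsim|\xi|\langle\xi_1\rangle^2$, by the mean value theorem. We also have $|\int_0^te^{it'\lambda}dt'|\lesssim\langle\lambda\rangle^{-1}$ and
$$\iint\langle\lambda_1\rangle^{-2b}\langle\lambda_2\rangle^{-2b}\langle\lambda_1+\lambda_2+\Omega\rangle^{-2}\,d\lambda_1d\lambda_2\lesssim\langle\Omega\rangle^{-1}.$$
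Applying Cauchy-Schwarz in the modulations $\lambda_1,\lambda_2$ and then in $\xi_1$, we obtain for $u,v$ of norm one in $X^{-1/2,b}$
$$|\widehat{\mathcal B(u,v)(t)}(\xi)|\lesssim|\xi|\sup_{\xi_1}\frac{\langle\xi_1\rangle}{\langle\Omega\rangle^{1/2}}\lesssim|\xi|^{1/2}.$$
So $\mathcal B(\cdot,\cdot)(t)$ is a bounded bilinear map into $\dot H^{-1/2}$. The flow is therefore smooth on $\Hil$, with derivatives bounded on bounded sets. It is symplectic by \eqref{sympl}, now with $L=p(D)/D+6u$.

Finally let the data converge weakly in $\Hil$. Along a subsequence the fixed points $u_k$ converge weakly in $X^{-1/2,b}$ to some $u$ in the same ball. Restricting both arguments of $\mathcal B(u_k,u_k)$ or $\mathcal B(u,u)$ to frequencies $|\xi|\leq N$ changes it by $O(N^{-1/8})$ in $X^{-5/8,b}$. For fixed $N$ the truncations of $u_k$ converge pointwise, and they are bounded in $L_t^\infty(L_x^2\cap L_x^\infty)$. Their squares thus converge weakly in $L^2_x$ at each time. Hence $\mathcal B(u_k,u_k)\to\mathcal B(u,u)$ in distributions, and $u$ is the fixed point for the limiting datum. As $u_k(t)$ is bounded in $\Hil$, it converges weakly there to $u(t)$. \qed

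\section{Proof of Theorem \ref{squeeze}: smoothness does not prevent squeezing}\label{squeeze-sec}

Call a map \emph{tame} if it is smooth and it and all its derivatives are bounded. We use the failure of Brouwer's theorem to build a map which drains norm from one factor of $\Hil$ into another, and then apply it to many factors in turn. The successive use of fresh factors resembles \cite{hotel}. Lemma \ref{drain} was suggested by the relation between positive loops and squeezing in \cite{ekp}.

The first lemma is a smooth version of a construction of Benyamini, Lin and Sternfeld \cite{bs,ls}. Let $E=L^2(\R;\R)$.

\begin{lemma}\label{brouwer}
There is a tame $g:E\to E$ with $\|g\|\leq7$ and $\inf_q\|q-g(q)\|>0$.
\end{lemma}

\begin{proof}
Let $\gamma(t)=\phi(\cdot-t)$, where $\phi\in C_c^\infty((0,1))$ has norm one. Then $\gamma(s)\perp\gamma(t)$ for $|s-t|\geq1$. Let $\sigma$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and write $\sigma_j=\sigma(\cdot-j)$. For $\rho\geq0$ and $t\in\R$ put $G(\rho,t)=a\,\gamma(\tau)$, where
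\begin{align*}
a&=7\big(1-\sigma_5(\rho)\big)\big(1-(\sigma_1(\rho)-\sigma_3(\rho))\sigma_1(t)\big),\\
\tau&=(t-1)\sigma_1(t)\sigma_2(\rho)+3\sigma_4(\rho).
\end{align*}
The derivatives of $\tau$ are bounded outside $[2,3]\times[2,\infty)$, and $a$ vanishes on that set, so $G$ is tame. It equals $7\gamma(0)$ for $\rho\leq1$ and vanishes for $\rho\geq6$. Moreover
\begin{equation}\label{cone}
\|\rho\gamma(t)-G(\rho,t)\|\geq1.
\end{equation}
Indeed, if $\rho\geq5$ then $\tau\geq t+1$, and if $1\leq\rho\leq4$ and $t\geq1$ then $\tau\leq t-1$. In both cases $\gamma(\tau)\perp\gamma(t)$. In all other cases $\rho\leq5$ and $a=7$.

The smooth curve $\gamma$ is an orbit of a group of isometries, and $\|\gamma(s)-\gamma(t)\|\gtrsim\min(1,|s-t|)$. By the implicit function theorem there is $\eps>0$ such that, within distance $3\eps$ of the curve, the parameter $t(y)$ of the nearest point is smooth, with bounded derivatives of positive order. Let $d(q)$ be the distance from $q/\|q\|$ to the curve. Using cutoffs in $\|q\|^2$ and $d(q)^2$, choose a tame $0\leq\lambda\leq1$ which equals $1$ if $\|q\|\leq1/2$ or $d(q)\leq\eps$, and vanishes if $\|q\|\geq3/4$ and $d(q)\geq2\eps$. Then
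$$g(q)=\lambda(q)\,G\big(\|q\|,t(q/\|q\|)\big)$$
is well defined and tame, since $G$ is constant for $\rho\leq1$.

Suppose that $\|q-g(q)\|=s<\min(\eps/4,1/3)$. Then $\|q\|>1/2$, since otherwise $\|g(q)\|=7$. The vector $g(q)$ is a positive multiple of a point of the curve, so $d(q)\leq2s/\|q\|\leq\eps$. Thus $\lambda(q)=1$, and $q$ is within $2s$ of $\|q\|\gamma(t(q/\|q\|))$. Now \eqref{cone} gives $1\leq3s$, a contradiction.
\end{proof}

Let $W_1$ and $W_2$ be two copies of $E+iE$, with points $w_j=q_j+ip_j$.

\begin{lemma}\label{pump}
There are $0<\kappa<1$ and a tame Hamiltonian $F_t$ on $W_1\oplus W_2$, with bounded support, whose time-one map $\psi=(\psi_1,\psi_2)$ satisfies
\begin{equation}\label{gain}
\|\psi_1(w)\|^2-\|w_1\|^2\geq\kappa-(1-\kappa)\|w\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta:E\to E$ be tame and equal to the identity on the ball of radius $8$. Hamilton's equations are $\dot q=-\nabla_pF$, $\dot p=\nabla_qF$. Run $-\langle\beta(q_1),\beta(p_2)\rangle$ for unit time, and then $\langle\beta(p_1),g(q_2)\rangle$ for unit time. Each flow fixes the variables on which its Hamiltonian depends. The point $(q+ip,0)$ goes first to $(q+ip,\beta(q))$, and then to a point with first component
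$$q-d\beta(p)^*g(\beta(q))+ip.$$
This is bounded away from zero. That is clear if $\|p\|\geq1$. Otherwise the real part is $q-g(\beta(q))$, and we use Lemma \ref{brouwer} if $\|q\|\leq8$ and the bound $\|g\|\leq7$ if $\|q\|>8$.

Concatenate the two Hamiltonians smoothly on $[0,1]$, and multiply by a cutoff $\chi(\|w\|/L)$ equal to $1$ for $\|w\|\leq L$. The gradient is bounded by some $C$ independent of $L\geq1$. Take $L=2C+1$. Trajectories starting in $\|w\|\leq C+1$ are unaffected by the cutoff, and $\|\psi_1(w_1,0)\|\geq\|w_1\|-C$ always. Hence $\|\psi_1(w_1,0)\|\gtrsim1+\|w_1\|$. Since $\psi$ is Lipschitz,
$$\|\psi_1(w)\|^2+\|w_2\|^2\geq\kappa(1+\|w\|^2)$$
for some small $\kappa>0$. This is \eqref{gain}.
\end{proof}

Let $\mathcal W=(\Hil\otimes W_1)\oplus W_2$, where $\otimes$ is the complex Hilbert tensor product.

\begin{lemma}\label{drain}
There are a constant $C_0$ and a smooth Hamiltonian on $[0,1]\times(\Hil\oplus\mathcal W)$ whose time-one map $(Z,b)\mapsto(Z',b')$ satisfies
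\begin{equation}\label{loss}
\|Z'\|^2\leq\max\big(\|Z\|^2-\tfrac\kappa2,\,C_0\big)+(1-\kappa)\|b\|^2.
\end{equation}
The Hamiltonian, its derivatives and its flow are bounded on bounded sets.
\end{lemma}

\begin{proof}
Write $b=(Y,w_2)$ and $e=Z/\|Z\|$. Let $J_e:W_1\to\Hil\otimes W_1$ be the complex linear isometry $w_1\mapsto e\otimes w_1$. Take a smooth $0\leq\chi\leq1$ vanishing on $[0,1/2]$ and equal to $1$ on $[1,\infty)$. For a large $M$ consider
$$K_t(Z,Y,w_2)=\chi(\|Z\|/M)\,F_t(J_e^*Y,w_2).$$
This is invariant under $(Z,Y)\mapsto(\zeta Z,\zeta Y)$ for complex $|\zeta|=1$, so $\|Z\|^2+\|Y\|^2$ is conserved. Also $\|\dot b\|\leq C:=\sup\|\nabla F\|$. The boundedness assertions follow. Moreover, along the trajectory starting at $(Z,b)$, the quantity $\|Z(t)\|^2$ varies by at most $2C(\|b\|+C)$.

This last bound proves \eqref{loss} when $\|b\|\geq b_0$, for some $b_0$ independent of $M$. So let $\|b\|\leq b_0$. If $\|Z(t)\|\leq M$ at some time, then $\|Z'\|^2\leq C_0:=M^2+2C(b_0+C)$.

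Otherwise $\chi=1$ along the trajectory, $\|\dot Z\|\lesssim M^{-1}$, and $\|\dot e\|\lesssim M^{-2}$. By Gronwall's inequality, $b(t)$ is within $O(M^{-2})$ of the solution of the system in which $e$ is frozen at its initial value. In that system $w=(J_e^*Y,w_2)$ evolves by the flow of $F_t$, and the component of $Y$ orthogonal to the range of $J_e$ is constant. Since $\|w\|\leq\|b\|$, the inequality \eqref{gain} gives
$$\|Z\|^2-\|Z'\|^2=\|Y'\|^2-\|Y\|^2\geq\kappa-(1-\kappa)\|b\|^2-O(M^{-2}).$$
It remains to take $M$ large.
\end{proof}

We can now prove the theorem. Put $R_0^2=2C_0/\kappa$, take an integer $n\geq2R_0^2/\kappa$, and identify $\Hil$ unitarily with $\Hil\oplus\mathcal W^n$, with points $(Z,b_1,\dots,b_n)$. Apply the map of Lemma \ref{drain} to $Z$ and $b_1$, then to the new $Z$ and $b_2$, and so on. Each $b_j$ is untouched until its turn. By induction from \eqref{loss}, for initial points in $B_{R_0}$ the final value $Z_n$ of $Z$ obeys
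$$\|Z_n\|^2\leq\max\big(\|Z\|^2-\tfrac{n\kappa}2,\,C_0\big)+(1-\kappa)\sum_j\|b_j\|^2\leq\big(1-\tfrac\kappa2\big)R_0^2.$$
Let $\vartheta=(1-\kappa/2)^{1/2}$. Conjugating by a dilation, we obtain for every $R$ a Hamiltonian flow which takes $B_R$ into $\{\|Z\|\leq\vartheta R\}$.

The $Z$ factor is itself a copy of $\Hil$. We may therefore repeat the construction inside it with radius $\vartheta R$, leaving the other variables fixed. After $k$ repetitions, the projection of the image of $B_R$ onto a certain infinite dimensional complex subspace has norm at most $\vartheta^kR$. Choose $k$ with $\vartheta^kR\leq r$, and conjugate by a unitary map so that this subspace contains $e_1$. Finally, concatenate the finitely many Hamiltonians smoothly in time, and cut off outside a ball containing all trajectories from $B_R$. \qed

\section{Appendix. Proof of \eqref{apriori}: $H^{-1/2}$ bound for the perturbed flow}

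We use Gardner's form of the Miura transform \cite{mgk}, and integrate over its parameter in the manner of \cite{kvz2}. For $\kappa\geq1$ let $R_\kappa=(\partial_x+2\kappa)^{-1}$ and
$$\|u\|_\kappa^2=\|R_\kappa u\|_{L^2}^2=\sum_k\frac{|\widehat u(k)|^2}{k^2+4\kappa^2},$$
where $L^2$ carries the measure $dx/2\pi$. Splitting $u$ at frequency $\kappa$ and using the two bounds on $A$, we find that $\|Au\|_\kappa\lesssim\|u\|_\kappa$ uniformly in $\kappa$.

Since $\sum_k(k^2+4\kappa^2)^{-1}\lesssim\kappa^{-1}$, we have $\|R_\kappa(ab)\|_{L^2}\leq C_1\kappa^{-1/2}\|a\|_{L^2}\|b\|_{L^2}$. Let $O_\kappa=\{u\in\Hil:\|u\|_\kappa<\kappa^{1/2}/(8C_1)\}$. For $u\in O_\kappa$ the map $w\mapsto R_\kappa(u-w^2)$ is a contraction, with constant $1/2$, of the ball $\|w\|_{L^2}\leq2\|u\|_\kappa$. So $u=w_x+2\kappa w+w^2$ has a solution $w(u)$ depending smoothly on $u$, with
\begin{equation}\label{gardner}
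\tfrac12\|u\|_\kappa\leq\|w(u)\|_{L^2}\leq2\|u\|_\kappa,\qquad\|dw(u)h\|_{L^2}\leq2\|h\|_\kappa.
\end{equation}
The same estimate shows that $\partial_x+2\kappa+2w$ is injective. If $u$ is smooth then so is $w$, and
$$u_t+u_{xxx}-6uu_x=(\partial_x+2\kappa+2w)\big(w_t+w_{xxx}-6(2\kappa w+w^2)w_x\big).$$
Hence $E_\kappa(u)=\|w(u)\|_{L^2}^2$ is conserved by smooth KdV solutions while they stay in $O_\kappa$. By \eqref{gardner}, a continuity argument and density, $S(t)$ maps $\frac14O_\kappa$ into $O_\kappa$, and $E_\kappa\circ S(t)=E_\kappa$ on $\frac14O_\kappa$ for all $t$.

Now let $u,v$ solve \eqref{ode}. While $u(t)\in\frac14O_\kappa$ we have $E_\kappa(u(t))=E_\kappa(v(t))$. Differentiating this and the identity $E_\kappa\circ S(-t)=E_\kappa$ gives
$$\Big|\frac{d}{dt}E_\kappa(u(t))\Big|=\big|dE_\kappa(u)[Au+f]\big|\lesssim E_\kappa(u)+\|f\|_\kappa^2.$$
Gronwall's inequality then yields
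\begin{equation}\label{gronwall}
\|u(t)\|_\kappa^2\leq C_T\Big(\|u(0)\|_\kappa^2+\int_{-T}^T\|f(s)\|_\kappa^2\,ds\Big),
\end{equation}
with $C_T$ independent of $\kappa$. The right-hand side is bounded uniformly in $\kappa$. So there is $\kappa_0=\kappa_0(T,\|u(0)\|,A,f)$ such that, for $\kappa\geq\kappa_0$, the solution never leaves $\frac14O_\kappa$ and \eqref{gronwall} holds throughout. Integrate \eqref{gronwall} over $\kappa\geq\kappa_0$. Since
$$\int_{\kappa_0}^\infty\frac{d\kappa}{k^2+4\kappa^2}\sim\frac1{|k|+\kappa_0},$$
we obtain \eqref{apriori}. \qed

\end{document}
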